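\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\NP}{\textsf{NP}}

\title{Inserting one edge into a simple drawing is hard for a simple reason}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A drawing of a graph is \emph{simple} if any two edges meet at most once, in a shared endpoint or in a proper crossing.
Arroyo, Klute, Parada, Vogtenhuber, Seidel, and Wiedera proved that deciding whether one prescribed edge can be added to a simple drawing, keeping it simple, is \NP-complete, even for a matching together with the two isolated vertices to be joined.
We give a short proof of this theorem by a reduction from $2$-coloring $3$-uniform hypergraphs.
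The drawing is mirror symmetric and has explicit coordinates.
It needs no variable gadgets, no case distinction among clauses, and no earlier result on non-extendable drawings.
Its edges are easily closed to an arrangement of pseudocircles, so we also recover the hardness for pseudocircular drawings.
\end{abstract}

\section{Introduction}

In a \emph{simple drawing} $D(G)$ of a graph $G$, the vertices are distinct points of the plane, the edges are simple arcs that pass through no vertex, and two edges have at most one common point, which must be a shared endpoint or a proper crossing.
For non-adjacent vertices $u$ and $v$, the edge $uv$ can be \emph{inserted} into $D(G)$ if the drawing stays simple after adding some arc from $u$ to $v$.
We call such an arc \emph{valid}.

By Levi's Enlargement Lemma~\cite{levi}, a valid arc exists whenever the edges extend to an arrangement of pseudolines.
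Examples of Eggleton~\cite{eggleton} and Kyn\v{c}l~\cite{kyncl} show that in general there may be none.
Kyn\v{c}l, Pach, Radoi\v{c}i\'c, and T\'oth~\cite{kprt} found an example that consists of six independent edges and the isolated vertices $u$ and $v$.
On the algorithmic side, Arroyo, Derka, and Parada~\cite{adp} proved that inserting a prescribed set of edges is \NP-complete and asked about a single edge.
Arroyo, Klute, Parada, Vogtenhuber, Seidel, and Wiedera~\cite{akpvsw} answered this question: one edge is already hard, even for drawings of matchings.

Their proof first rewrites a 3SAT formula so that it has four types of clauses, two of which contain the constant \texttt{false}.
It then places variable gadgets and clause gadgets in one cell of the six-edge example, with a separate rule for each type of clause and additional edges for the constants.
Two lemmas, derived from the non-extendability of that example, control how the new edge reaches the gadgets.

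In this note we give a simpler proof of the same theorem.
It rests on two changes.
First, a small \emph{trap} around $u$ forces every valid arc to cross two chosen edges at its very beginning.
With a second trap around $v$ we get four edges that cannot be crossed anywhere else, and we let them enclose a rhombus.
All connections between gadgets are then just chords of this rhombus.
Second, we reduce from hypergraph $2$-coloring.
Above the rhombus the arc selects a red element from each triple, below it selects a blue one, and the chords prevent an element from receiving both colors.
Thus one kind of gadget suffices to encode the input, and all its copies are placed by the same rule.

\paragraph{More related work.}
Several ideas are taken from~\cite{akpvsw}: making an edge uncrossable by forcing a crossing elsewhere, routing connections behind such edges, and recording a choice by crossing a whole bundle of parallel arcs.
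Our triple gadget is their clause gadget with bundles in place of single arcs, and the proof of Lemma~\ref{lem:triple}(i) is their separation argument.
The trap is modeled on the six-edge example of~\cite{kprt}, with which it shares the feature that each arc has a single cell along one of its sides.

Kyn\v{c}l and Soukup~\cite{ks} adapted the reduction of~\cite{akpvsw} to monotone arcs on a cylinder.
There the new arc must be monotone as well, which makes it a different problem.
Insertion is always possible in $x$-monotone drawings~\cite{ks} and in separable drawings~\cite{aov}, and it is fixed-parameter tractable in the number of new crossings~\cite{ghkpv}.

\paragraph{Outline.}
Section~\ref{sec:hard} contains the complete proof of the theorem.
Section~\ref{sec:circles} derives the version for pseudocircular drawings from the same construction.

\section{Inserting one edge is as hard as coloring a hypergraph}
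\label{sec:hard}

\begin{theorem}[Arroyo et al.~\cite{akpvsw}]\label{thm:main}
Deciding whether an edge $uv$ can be inserted into a simple drawing $D(G)$ is \NP-complete.
This holds even if $u$ and $v$ are isolated in $G$ and the remaining vertices induce a matching.
\end{theorem}

As usual, a drawing is given by its planarization.
We may assume that a valid arc avoids the existing crossings, since it can be pushed off such a point without changing the edges it crosses.
Membership in \NP\ is standard~\cite{adp}.
A certificate is a path in the dual graph of the planarization, from a cell incident with $u$ to a cell incident with $v$, that crosses no edge of $G$ twice and no edge incident with $u$ or~$v$.

For the hardness we use one external result, due to Lov\'asz~\cite{lovasz}:
\emph{given three-element sets $T_1,\dots,T_m$, it is \NP-complete to decide whether their elements can be colored red and blue so that every $T_i$ contains both colors.}
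Fix such triples and put $M=10m+20$.

We write $[p_1,\dots,p_n]$ for the polygonal arc through the points $p_1,\dots,p_n$, and a prime denotes the mirror image in the $x$-axis.
The vertices of our drawing $D$ are $u=(4,9)$, $v=u'$, and the endpoints of the edges described below.
Figure~\ref{fig:overview} shows the whole construction.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=.5cm,y=.4cm]
\fill[black!8] (-9,0)--(0,1.5)--(9,0)--(0,-1.5)--cycle;
\foreach \s in {1,-1}{
  \begin{scope}[yscale=\s]
  \draw[red,thick] (0.3,2)--(0.3,1.55)--(-10.2,-0.2);
  \draw[red,thick] (-0.3,2)--(-0.3,1.55)--(10.2,-0.2);
  \draw[fill=white] (-1.7,2) rectangle (1.7,3.1);
  \draw[thick] (3.2,4)--(-3.2,4)--(-3.2,5)--(4.7,5);
  \draw[thick] (6.7,6.5)--(-6.7,6.5)--(-6.7,7.5)--(8.2,7.5);
  \draw[blue] (-2.5,0)--(-2.5,4.4) (2.5,0)--(2.5,4.4) (4,0)--(4,5.4)
              (-6,0)--(-6,6.9) (6,0)--(6,6.9) (7.5,0)--(7.5,7.9);
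  \draw[blue] (4.3,5.4)--(4.3,0.783)--(-6.3,-0.45)--(-6.3,-6.9);
  \end{scope}}
\draw[dashed] (0,3.1)--(0,3.5)--(-3.7,3.5)--(-3.7,5.7)--(0,5.7)--(0,6.1)
 --(7.1,6.1)--(7.1,8.3)--(0,8.3)--(0,8.8)--(11,8.8)--(11,-8.8)--(0,-8.8)
 --(0,-8.3)--(-7.2,-8.3)--(-7.2,-6.1)--(0,-6.1)--(0,-5.7)--(5.2,-5.7)
 --(5.2,-4.7)--(0,-4.7)--(0,-3.1);
\node at (0,2.55) {\scriptsize trap with $u$};
\node at (0,-2.55) {\scriptsize trap with $v$};
\node at (0,0.85) {\scriptsize $R$};
\node at (-1,4.5) {\scriptsize $h_1$};
\node at (-1,7) {\scriptsize $h_2$};
\node[left] at (-2.4,2.4) {\scriptsize $1$};
\node[right] at (2.4,2.4) {\scriptsize $2$};
\node[right] at (4.2,2.4) {\scriptsize $3$};
\node[left] at (-6.2,2.4) {\scriptsize $3$};
\node[right] at (5.9,2.4) {\scriptsize $4$};
\node[right] at (7.4,2.4) {\scriptsize $5$};
\end{tikzpicture}
\caption{The drawing for $T_1=\{1,2,3\}$ and $T_2=\{3,4,5\}$, not to scale. Walls are red, hooks black, and long edges blue. The dashed valid arc selects $1$ and $4$ above the rhombus, and $3$ from both triples below it.}
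\label{fig:overview}
\end{figure}

\paragraph{Walls and traps.}
The four \emph{walls} are the edges
\[
w_s=[(s,11),\,(s,1),\,(-s(2M+1),-1)]\qquad (s=\pm1)
\]
and their mirror images $w_s'$.
Their slanted parts enclose a flat rhombus $R$ with corners $(\pm M,0)$ and $(0,\pm\frac{M}{M+1})$.
These corners are the only crossings between walls.
The \emph{trap} around $u$ consists of the four edges
\begin{align*}
a&=[(5,7),(5,10),(-2,10),(-2,13),(9,13),(9,5)], & b&=[(3,11),(3,4),(-2,4)],\\
c&=[(2,6),(11,6),(11,2),(-2,2)], & d&=[(2,8),(7,8),(7,5)];
\end{align*}
see Figure~\ref{fig:trap}.
Any two of them cross exactly once, and each $w_s$ crosses $a$, $b$, and $c$ once and misses~$d$.
The trap around $v$ consists of $a',b',c',d'$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.36]
\draw[black!12,very thin] (-4,1) grid (12,15);
\draw[red,thick] (1,11)--(1,1) (-1,11)--(-1,1);
\draw[thick] (5,7)--(5,10)--(-2,10)--(-2,13)--(9,13)--(9,5);
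\draw[thick,violet] (3,11)--(3,4)--(-2,4);
\draw[thick,green!50!black] (2,6)--(11,6)--(11,2)--(-2,2);
\draw[thick,orange] (2,8)--(7,8)--(7,5);
\draw[dashed] (4,9)--(-3,9)--(-3,14)--(0,14)--(0,15);
\fill (4,9) circle (.16);
\node at (4.45,9.4) {\small $u$};
\node[right] at (9,11) {$a$};
\node[left] at (-2,4) {$b$};
\node[right] at (11,4) {$c$};
\node[right] at (7,7.4) {$d$};
\node[below] at (1.2,1) {\small $w_1$};
\node[below] at (-1.2,1) {\small $w_{-1}$};
\begin{scope}[xshift=19cm]
\draw[red,thick] (1,10)--(1,2);
\draw[thick] (5,8)--(5,10)--(-2,10)--(-2,13)--(9,13)--(9,6);
\draw[thick,violet] (3,10)--(3,4)--(1,4);
\draw[thick,green!50!black] (3,6)--(11,6)--(11,2)--(1,2);
\draw[thick,orange] (3,8)--(7,8)--(7,6);
\node at (4,9) {$U$};
\node at (6,11.5) {$Z_a$};
\node at (2,7) {$Z_b$};
\node at (7,4) {$Z_c$};
\node at (5,7) {$Z_d$};
\node at (-1,6) {$Z_w$};
\end{scope}
\end{tikzpicture}
\caption{Left: the trap on the unit grid, with a way out (dashed). Right: the trimmed arcs in the proof of Lemma~\ref{lem:trap}, for $w=w_1$.}
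\label{fig:trap}
\end{figure}

\begin{lemma}\label{lem:trap}
No valid arc meets the boundary of $R$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a valid arc, directed from $u$ to $v$, and let $w\in\{w_1,w_{-1}\}$.
Consider only the five arcs $a,b,c,d,w$, and trim each to the part between its first and its last crossing with the other four.
The trimmed arcs divide the plane into the six cells shown in Figure~\ref{fig:trap}.
One is the square $U$ that contains $u$.
The others correspond to the five arcs: each trimmed arc $e$ has its own cell $Z_e$ along the whole of one side.
The cell $Z_w$ is unbounded and contains $v$.

We claim that whenever $\gamma$ crosses a trimmed arc $e$, it enters $Z_e$.
Otherwise, at the first crossing where this fails, $\gamma$ crosses some $e$ and leaves $Z_e$.
Since $\gamma$ starts in $U$, it entered $Z_e$ at an earlier crossing.
The claim holds for that crossing, so it was a crossing with $e$ too, which is impossible.

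As $\gamma$ ends in $Z_w$, it crosses the trimmed part of $w$, and hence meets $w$ nowhere else.
The trimmed part is disjoint from $R$.
By symmetry, the same holds for the other two walls.
\end{proof}

\paragraph{Triple gadget.}
Let $T_i=\{t_1,t_2,t_3\}$ and $k=10i+10$.
The gadget of $T_i$ contains one edge, the \emph{hook}
\[
h_i=[(k+1,k),\,(-k-1,k),\,(-k-1,k+3),\,(k+4,k+3)],
\]
and three bundles of \emph{legs}, which will become parts of edges.
Put
\[
p_1=(-k,k+1),\qquad p_2=(k,k+1),\qquad p_3=(k+3,k+4).
\]
The \emph{bundle} of $t_r$ has one leg $\ell(i,t_r,j)$ for each $j$ with $t_r\in T_j$, including $j=i$.
This leg is the vertical segment from $p_r+(\frac{j}{2m},0)$ down to the upper boundary of $R$.

Each leg crosses $h_i$ exactly once: those of $t_1$ and $t_2$ cross its lower bar, and those of $t_3$ its upper bar.
The gadgets are pairwise disjoint and miss the trap, because the trap and all earlier gadgets lie below $h_i$ and between the bundles of $t_1$ and $t_2$.

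\begin{lemma}\label{lem:triple}
The gadget of $T_i$ has the following properties.
\begin{enumerate}
\item[(i)] Every valid arc crosses all legs of at least one of its bundles.
\item[(ii)] For each of its bundles there is an arc from $(0,k-1)$ to $(0,k+5)$, within the strip $k-1\le y\le k+5$, that crosses each leg of this bundle once, crosses $h_i$ at most once, and meets nothing else.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that a valid arc $\gamma$ misses a leg $\ell_r$ in the bundle of $t_r$ for each $r=1,2,3$.
Let $q_r$ be the crossing of $\ell_r$ with $h_i$.
These points appear along $h_i$ in the order $q_2,q_1,q_3$.
For $r=2,3$, form a simple closed polygon by going up $\ell_1$ to $q_1$, along $h_i$ to $q_r$, down $\ell_r$, and back along the upper boundary of $R$.
It encloses $u$ but not $v$, so $\gamma$ meets it.
By Lemma~\ref{lem:trap} and the choice of the legs, this happens on $h_i$ strictly between $q_1$ and $q_r$.
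Thus $\gamma$ meets $h_i$ twice, a contradiction.

(ii) For $t_1$, $t_2$, and $t_3$, respectively, take
\begin{align*}
&[(0,k-1),\,(-k-2,k-1),\,(-k-2,k+5),\,(0,k+5)],\\
&[(0,k-1),\,(k+2,k-1),\,(k+2,k+5),\,(0,k+5)],\\
&[(0,k-1),\,(0,k+2),\,(k+5,k+2),\,(k+5,k+5),\,(0,k+5)].
\end{align*}
Each crosses only the required bundle.
The first misses $h_i$, the second crosses only its upper bar, and the third only its lower bar.
All three stay above the trap and the earlier gadgets, below the later hooks, and between the first two bundles of every later gadget.
\end{proof}

\paragraph{The reduction.}
Add the mirror images of all triple gadgets.
By symmetry, Lemma~\ref{lem:triple} applies to them too.
For all $i,j$ and every $t\in T_i\cap T_j$, join the legs $\ell(i,t,j)$ and $\ell(j,t,i)'$ by a straight chord of $R$.
The two legs and the chord form the \emph{long edge} $e(i,t,j)$.
Every leg belongs to exactly one long edge.
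The drawing $D$ consists of $u$, $v$, the walls, the traps, the hooks, and the long edges.

This drawing is simple.
Two long edges can meet only in their chords, which have distinct endpoints and so cross at most once.
Apart from that, a long edge crosses two different walls and two different hooks, once each.
All other crossings were listed above.
No two edges share an endpoint, so $D$ is a drawing of a matching and the isolated vertices $u$ and $v$.
It consists of $O(m^2)$ segments with rational coordinates of $O(\log m)$ bits, so its planarization can be computed in polynomial time.
(If three edges through one point are not allowed, replace each multiple crossing of chords locally by pairwise crossings. This does not affect any argument.)

The next lemma completes the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:correct}
The edge $uv$ can be inserted into $D$ if and only if there is a red-blue coloring in which every triple contains both colors.
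\end{lemma}

\begin{proof}
Let $\gamma$ be a valid arc.
By Lemma~\ref{lem:triple}(i), for each $i$ there are $\alpha_i,\beta_i\in T_i$ such that $\gamma$ crosses the whole bundle of $\alpha_i$ in the upper gadget of $T_i$ and the whole bundle of $\beta_i$ in the lower one.
If $\alpha_i=\beta_j=t$ for some $i$ and $j$, then $\gamma$ crosses both legs of $e(i,t,j)$, which is impossible.
So color $\alpha_1,\dots,\alpha_m$ red and all other elements blue.
Then $T_i$ contains the red element $\alpha_i$ and the blue element $\beta_i$.

Conversely, given a coloring, choose a red element $\alpha_i$ and a blue element $\beta_i$ in each $T_i$.
Leave the trap along $[u,(-3,9),(-3,14),(0,14)]$, which crosses only $b$, $w_1$, and $w_{-1}$, once each.
Continue up the $y$-axis to $(0,M)$, passing the gadget of each $T_i$ along the arc that Lemma~\ref{lem:triple}(ii) provides for $\alpha_i$.
In the same way, go from $v$ to $(0,-M)$ in the lower half-plane, using the elements $\beta_i$.
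Connect the two arcs by $[(0,M),(3M,M),(3M,-M),(0,-M)]$, which crosses nothing.
The result is a simple arc from $u$ to $v$ that crosses each wall, trap edge, and hook at most once and avoids all chords.
It crosses the upper leg of $e(i,t,j)$ only if $t$ is red, and the lower leg only if $t$ is blue.
Hence it is valid.
\end{proof}

\section{The drawing is pseudocircular}
\label{sec:circles}

An \emph{arrangement of pseudocircles} is a family of simple closed curves, any two of which are disjoint or meet in exactly two proper crossings.
A simple drawing is \emph{pseudocircular} if its edges can be extended to such a family.
Our construction also gives the following result of~\cite{akpvsw}.
As in their proof, many of the curves are axis-parallel rectangles.

\begin{corollary}[Arroyo et al.~\cite{akpvsw}]
Deciding whether there is a valid arc from $u$ to $v$ remains \NP-complete for pseudocircular drawings, even if the input includes an extension of the edges to an arrangement of pseudocircles.
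\end{corollary}

\begin{proof}
We close up the edges of $D$ group by group, treating mirror images symmetrically, and compare each new curve with the earlier ones.

\emph{Traps.}
Close $a$ by the arc $[(9,5),(9,3),(5,3),(5,7)]$.
Extend $b$, $c$, and $d$ to the boundaries of $[-3,3]\times[4,12]$, $[-4,11]\times[2,6]$, and $[0,7]\times[5,8]$.
Each of the pairs $ab$, $ac$, $ad$, $bc$, $bd$, $cd$ gains exactly one crossing, at $(-2,12)$, $(5,6)$, $(5,5)$, $(-3,6)$, $(3,5)$, $(0,6)$, respectively.

\emph{Walls.}
Extend $w_1$ to the convex quadrilateral $Q$ with corners $(1,15)$, $(1,1)$, $(-2M-1,-1)$, $(-3M,16)$, and extend the other walls to the corresponding reflections of $Q$.
The $y$-axis cuts off the first two corners of $Q$, and the $x$-axis cuts off the third.
In both cases, reflection in the axis takes these corners into the interior of $Q$.
Hence $Q$ meets its reflection only in its two points on the axis, where they cross.
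The fourth quadrilateral, $-Q$, is separated from $Q$ by the line through the origin parallel to the slanted part of~$w_1$.
A quadrilateral can meet a trap curve only with its vertical side, and it does so in zero or two crossings.

\emph{Hooks.}
Extend $h_i$ to the boundary of $[-k-1,k+4]\times[k,k+3]$, where $k=10i+10\ge20$.
These rectangles are disjoint from each other and from all earlier curves.

\emph{Long edges.}
Prolong all legs vertically, away from $R$, to the boundary of the square $S=[-4M,4M]^2$.
Their ends appear around $S$ in the same cyclic order as their ends around $R$.
The exterior of $S$, together with the point at infinity, is a disk.
We can therefore close all long edges by a copy of the arrangement of chords drawn outside $S$, with infinity in one of its cells.
Two of the resulting curves cross twice if their chords cross, and are disjoint otherwise.
Each of them misses the trap curves.
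It can meet a given quadrilateral or hook rectangle only with one of its two prolonged legs, and hence, by convexity, in zero or two crossings.

This yields an arrangement of pseudocircles, and it can be computed in polynomial time.
\end{proof}

\section{Conclusions}

Twelve edges suffice to create a convex region that no valid arc can enter.
With this region available for the connections, the hardness of inserting one edge follows from a single choice gadget and its mirror image.
Like the original reduction, ours concerns one prescribed pair of vertices.
It does not address the question raised in~\cite{akpvsw} of how hard it is to recognize drawings into which no edge at all can be inserted.

\end{document}
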